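# Nonlinear evaporation of nucleated de Sitter black holes down to the Planck scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the black holes that form from the Nariai geometry in spherically symmetric gravity, with the one-loop back-reaction of $N$ scalar fields. Their evaporation has so far been followed perturbatively, adiabatically, or numerically over a limited range. We prove from the full nonlinear equations that it continues for as long as the equations make sense. A generic small perturbation produces a ring of black holes and expanding regions. After a transient, every black hole horizon shrinks monotonically, at a rate with an explicit lower bound. It reaches the singular radius $\sqrt{N/3}$ in finite proper time, and it remains visible from infinity until then. This excludes renewed anti-evaporation and remnants of larger radius, for all positive $N$ and $\Lambda$.

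## I. INTRODUCTION AND SUMMARY

### A. The fate of maximal black holes

Black holes can nucleate in de Sitter space through tunneling to the Nariai geometry, whose spatial sections are $S^1\times S^2$ [1]. This geometry is an unstable equilibrium. Where the two-spheres are slightly too small they collapse, and where they are slightly too large they inflate.

Bousso and Hawking [2] included Hawking radiation in the s-wave approximation and found that the resulting black holes may grow at first. It was suggested that this "anti-evaporation" could greatly prolong their lives [3]. Bousso [4] observed that several black holes can form around the $S^1$. If they all evaporate, space should break into daughter universes. Both issues depend on the evolution far from the Nariai solution.

### B. Limits of earlier treatments

Niemeyer and Bousso [5] integrated the nonlinear equations numerically. In their runs, neutral black holes always ended up evaporating. In one run, with a large perturbation and an added counterterm, the black hole became much smaller than the cosmological horizon. The last time step of such a computation contains an unresolved stretch of proper time, so the remaining evolution was inferred by analogy with Schwarzschild black holes.

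Recent work supports this picture. Shi, Turiaci and Wu [6] expand the theory about the Nariai radius. They find a thermal flux in smooth states and attribute anti-evaporation to singular ones. Easson [7] obtains monotonic mass loss for all masses in the adiabatic approximation, which replaces the geometry by a sequence of static solutions. These approximations do not control a solution of the field equations from nucleation to the endpoint.

For $\Lambda=0$, the endpoint is known in specially constructed solvable models [8] and from numerical work [9]. There is also a general singularity theorem for evaporating black holes [10], which concerns geodesic incompleteness and not the size of the horizon. We know of no earlier proof that the horizon reaches the Planck scale in the model of Ref. [5].

### C. Nonlinear analysis

We give such a proof for neutral black holes. In Sec. II we rewrite the equations in terms of a single potential. This potential is concave, and as a result the energy fluxes obey transport equations with a definite sign.

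In Sec. III we show that a few inequalities on two light rays force the black hole to evaporate (Theorem 1). No quantity is assumed to be small. The horizon is timelike, shrinks monotonically, and reaches $r=\sqrt{N/3}$ in finite proper time.

In Sec. IV we show that every sufficiently small perturbation with a generic profile develops these inequalities at each of its horizons (Theorem 2). Arbitrary smooth superpositions of modes are allowed. For a perturbation of amplitude $\epsilon$, the proper time along each evaporating horizon is at most

$$
\frac1\Lambda\sqrt{\frac{18}{N}}\,\ln\frac1\epsilon+O(1).\tag{1}
$$

For the single modes studied in Ref. [5], the result covers every initial phase but one, which we compute.

These are statements about the s-wave Polyakov model without counterterm. Its equations degenerate at $r=\sqrt{N/3}$. Whether space pinches off there, as fragmentation requires, cannot be decided within the model.

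## II. MODEL AND VARIABLES

### A. Field equations

We use Planck units and write

$$
ds^2=-e^{2\rho}du\,dv+r^2d\Omega^2,\qquad u=t-x,\quad v=t+x .
$$

Subscripts $u,v,t,x$ denote derivatives. Rays of constant $u$ are called outgoing, and rays of constant $v$ ingoing. Set $\kappa=N/3$ and $\ell=\kappa\Lambda$. At zero charge, with the auxiliary field eliminated, the equations of Ref. [5] are

$$
(r^2+2\kappa\rho)_{uv}=\tfrac12e^{2\rho}(\Lambda r^2-1),\qquad
\rho_{uv}+\frac{r_{uv}}r=\tfrac14\Lambda e^{2\rho}.\tag{2}
$$

As in Refs. [2,5], the constraints are taken to determine the state of the radiation. They place no condition on the data for $\rho$ and $r$, and we will not use them.

Equations (2) are equivalent to

$$
\Big(r-\frac\kappa r\Big)r_{uv}+r_ur_v=\tfrac14\Lambda e^{2\rho}(r^2-\bar r^2),\qquad
(r^2-\kappa)\rho_{uv}=\tfrac14e^{2\rho}+r_ur_v,\tag{3}
$$

where $\bar r^2=\kappa+1/\Lambda$ and we require $r^2>\kappa$. The Nariai solution is $r=\bar r$, $e^{2\rho}=1/(\Lambda\cos^2t)$, with $x$ of period $2\pi$. A bar will always indicate evaluation at $r=\bar r$.

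### B. Removing the gradient terms

We use a field redefinition of the type introduced for string-inspired dilaton gravity by Bilal and Callan and by de Alwis [11]. Let

$$
r=\sqrt\kappa\cosh\chi,\qquad w=\tfrac12(\sinh\chi\cosh\chi-\chi),\qquad \alpha=\rho+\frac{r^2}{2\kappa}-w .
$$

Then $dw=\sinh^2\!\chi\,d\chi$, so $w$ increases from $0$ to $\infty$ as $r$ increases from $\sqrt\kappa$ to $\infty$. Also $e^{2\rho}=k\,e^{2\alpha}$, with $k=\exp(2w-\cosh^2\chi)$. The first equations in (2) and (3) give

$$
w_{uv}=e^{2\alpha}L(w),\qquad \alpha_{uv}=e^{2\alpha}H(w),\tag{4}
$$

where

$$
L=\frac\Lambda4k\coth\chi\Big(\sinh^2\chi-\frac1\ell\Big),\qquad
H=\frac\Lambda4kh,\qquad h=\frac{1+e^{-2\chi}}2+\frac{\coth\chi-1}\ell .
$$

A prime on these functions denotes $d/dw$. Using $k'=-2k(\coth\chi-1)$, one finds that the potential $G=H+L$ satisfies

$$
G=\frac\Lambda4k\Big(\cosh^2\chi-\frac1\ell\Big),\qquad G'=2H,
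$$

and that

$$
J\equiv-H'=\frac\Lambda4k\left[2(\coth\chi-1)h+\frac{e^{-2\chi}}{\sinh^2\chi}+\frac1{\ell\sinh^4\chi}\right].
$$

These formulas give the following properties.

- The functions $k$, $H$ and $J$ are positive and decreasing. In particular, $G$ is concave.
- We have $L'=2H+J>0$, and $L$ has the sign of $w-\bar w$.
- The function $G$ is bounded on $(0,\bar w]$. Both $H$ and $L$ are $O(w^{-1/3})$ as $w\to0$, so they are integrable there.

At the Nariai radius, $\sinh^2\bar\chi=1/\ell$, and

$$
\bar H=\tfrac14\Lambda\bar k,\qquad \bar J=2\ell\bar H,\qquad \bar L'=2(1+\ell)\bar H.\tag{5}
$$

We will also need $U(w)=\int_{\bar w}^wL\,dw$. It is convex, has minimum $U(\bar w)=0$, and has a finite limit $U(0)$.

### C. Horizons and fluxes

As in Refs. [2,5], horizons are the curves on which the gradient of $r$ is null. With the black hole on the left, its horizon is $w_v=0$ and the cosmological horizon is $w_u=0$. Define

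$$
F^+=e^{2\alpha}(e^{-2\alpha}w_v)_v,\qquad F^-=e^{2\alpha}(e^{-2\alpha}w_u)_u.\tag{6}
$$

On the black hole horizon, $F^+$ is a positive multiple of $\nabla_v\nabla_vr=-4\pi rT_{vv}$. Thus $F^+>0$ means that negative energy is entering the black hole. Likewise, $F^-<0$ on the cosmological horizon means that positive energy is leaving through it.

By Eq. (4),

$$
\partial_uF^+=(e^{2\alpha}L)_v-2e^{2\alpha}Hw_v-2\alpha_ve^{2\alpha}L=e^{2\alpha}(L'-2H)w_v .
$$

The same computation applies to $F^-$. Hence

$$
\partial_uF^+=e^{2\alpha}J\,w_v,\qquad \partial_vF^-=e^{2\alpha}J\,w_u,\qquad J>0.\tag{7}
$$

### D. Continuation of solutions

Smooth data with $w>0$ will be given on a slice of constant $t$ or on two intersecting light rays. Their maximal development $\mathcal M$ is the largest relatively open subset of their future domain of dependence that contains the past of each of its points and carries a smooth solution with $w>0$. Pasts are always cut off at the initial surface.

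**Lemma 1.** *Let $p$ lie in the domain of dependence, and let its open past $P$ lie in $\mathcal M$. Suppose that on $P$ the function $w$ stays in a compact subset of $(0,\infty)$, and that $\iint_Pe^{2\alpha}du\,dv<\infty$. Then $p\in\mathcal M$.*

*Proof.* Integrating the second equation in (4) shows that $\alpha$ is bounded on $P$. Cut off the right-hand sides of (4) outside a compact neighborhood of the range of $(\alpha,w)$. The modified system is globally Lipschitz, so Picard iteration gives a smooth solution on the whole domain of dependence. By uniqueness, it agrees with the given solution on $P$. By continuity, it solves the original system in the past of a point slightly later than $p$. ∎

## III. EVAPORATION WITHOUT TURNAROUND

Consider data on two rays of finite coordinate length,

$$
C_{\rm in}=[u_0,u_1)\times\{v_0\},\qquad C_{\rm out}=\{u_0\}\times[v_0,v_1).
$$

We assume:

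- **(A)** At the vertex, $w=w_0>\bar w$, $w_u=0$ and $w_v>0$.
- **(B)** On $C_{\rm out}$, $F^+>0$, and $w\to\infty$ as $v\to v_1$.
- **(C)** On $C_{\rm in}$, $F^-<0$, and $w\to0$ as $u\to u_1$. Somewhere on this ray $w_v<0$.

The vertex is thus on a cosmological horizon. One ray escapes to infinity, and the other enters a black hole.

**Theorem 1.** *Under assumptions (A)–(C), the following hold in $\mathcal M$.*

*(i) The set $w_v=0$ is a single timelike curve $\mathcal B$, along which $r$ strictly decreases. The set $w_u=0$ is a single timelike curve, along which $r$ strictly increases.*

*(ii) If $s$ is proper time along $\mathcal B$, then*

$$
-\frac{dw}{ds}\ \ge\ V(w)\equiv\left[\frac1{k(w)|L(w)|}\int_w^{\bar w}(H-\bar H)\,|L|\,dw'\right]^{1/2}.\tag{8}
$$

*(iii) The curve $\mathcal B$ ends at a point $(u_*,v_*)$ with $u_*<u_1$ and $v_*<v_1$. As it does so, $r\to\sqrt{N/3}$ and the curvature diverges. Both $r$ and $\rho$ are bounded in the past of this point, so causal curves there have uniformly bounded proper time.*

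*(iv) On every outgoing ray with $u<u_*$, $r\to\infty$. On every outgoing ray with $u\ge u_*$, $r$ decreases. In particular, all of $\mathcal B$ is visible from infinity.*

### A. Propagation of signs

By Eq. (6) and the assumptions, $w_v>0$ on $C_{\rm out}$, and $w_u<0$ on $C_{\rm in}$ away from the vertex. We claim that throughout $\mathcal M$,

$$
w\le\bar w\ \Rightarrow\ w_u<0,\qquad\qquad w\ge\bar w\ \Rightarrow\ w_v>0.\tag{9}
$$

The set on which (9) fails is closed. If it is not empty, it contains a point $p$ with no other such point in its past.

Suppose that $w\le\bar w$ and $w_u\ge0$ at $p$. Then $p\notin C_{\rm in}$. Had $w$ been at least $\bar w$ earlier on the outgoing ray through $p$, the second implication would give $w(p)>\bar w$. So $w<\bar w$ before $p$ on that ray, and $w_{uv}<0$ there. Since $w_u\le0$ on $C_{\rm in}$, we get $w_u(p)<0$, a contradiction.

Suppose instead that $w\ge\bar w$ and $w_v\le0$ at $p$. Then $p\notin C_{\rm out}$. The first implication forces $w>\bar w$ before $p$ on the ingoing ray. Hence $w_{uv}>0$ there and $w_v(p)>0$, again a contradiction. This proves (9).

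On an ingoing ray, $w$ therefore starts above $\bar w$ and crosses that value at most once. By Eq. (4), $w_v$ increases from a positive value until the crossing and strictly decreases afterwards. It has at most one zero and is positive before it. Similarly, on an outgoing ray $w_u$ has at most one zero and is negative before it. Integrating Eq. (7) from the initial rays now gives

$$
w_v\ge0\ \Rightarrow\ F^+>0,\qquad\qquad w_u\le0\ \Rightarrow\ F^-<0.\tag{10}
$$

By Eqs. (6) and (10), $w_v$ can vanish on an outgoing ray only by passing from negative to positive. On an ingoing ray, $w_u$ can vanish only by passing from positive to negative. Since $w\ge w_0$ on $C_{\rm out}$, the latter fact implies

$$
w_u\ge0\ \Rightarrow\ w\ge w_0.\tag{11}
$$

On $\mathcal B$ we have $w<\bar w$, $w_u<0$, $w_{uv}<0$ and $w_{vv}=F^+>0$. So $\mathcal B$ is a smooth graph $u=u_b(v)$, defined on a relatively open set of $v$ that contains $v_0$. This set is an interval $[v_0,v_*)$. Indeed, $w_v<0$ on the outgoing ray leading to any point of $\mathcal B$, so every earlier ingoing ray also meets $\mathcal B$.

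Writing $w_b(v)$ for the value of $w$ on $\mathcal B$, we obtain

$$
\frac{du_b}{dv}=\frac{F^+}{e^{2\alpha}|L|}>0,\qquad \frac{dw_b}{dv}=w_u\frac{du_b}{dv}<0.\tag{12}
$$

The same argument shows that $w_u=0$ is a single curve, with slope $dv/du=-F^-/(e^{2\alpha}L)>0$. On it $w_v>0$, so $w$ increases. This proves (i).

The relation between the flux and the recession of the horizon in Eq. (12) is familiar from two-dimensional black holes [12]. Equation (10) adds that the flux at the horizon can never change sign.

### B. The rate of evaporation

Fix $v<v_*$. Parametrize the ingoing ray backwards from $\mathcal B$ by

$$
\mu=\int_u^{u_b(v)}e^{2\alpha}du' .
$$

Let $W(\mu)$ and $z(\mu)$ be the values of $w$ and $w_v$ on the ray. Then

$$
W_\mu=-e^{-2\alpha}w_u,\qquad W_{\mu\mu}=e^{-4\alpha}F^-,\qquad z_\mu=-L(W),\qquad z(0)=0 .
$$

By Eqs. (10) and (11), $W$ is increasing and concave at least until it reaches $w_0$. Let $\bar\mu(v)$ be the parameter at which $W=\bar w$, and let $a=W_\mu(0)$. For $\mu\le\bar\mu$, concavity gives $a\ge W_\mu$, so

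$$
a\,z(\mu)\ge\int_0^\mu|L(W)|\,W_\mu\,d\mu=U(w_b)-U(W(\mu)).
$$

Now integrate Eq. (7) from $C_{\rm out}$ to $\mathcal B$. The initial value and the contribution from $\mu>\bar\mu$ are positive. Dropping them, we find on $\mathcal B$

$$
aF^+\ \ge\ \int_0^{\bar\mu}J(W)\,\big[U(w_b)-U(W)\big]\,d\mu.\tag{13}
$$

Multiply by $a$ and use $a\ge W_\mu$ again:

$$
a^2F^+\ge\int_{w_b}^{\bar w}J\,[U(w_b)-U]\,dw=\int_{w_b}^{\bar w}(H-\bar H)|L|\,dw .
$$

The last step is an integration by parts. By Eq. (12), $-dw_b/dv=aF^+/|L|$ and $(ds/dv)^2=kF^+/|L|$. Therefore $(dw_b/ds)^2=a^2F^+/(k|L|)$, which proves (ii).

Near the Nariai radius, Eq. (5) gives

$$
V=\Lambda\sqrt{N/18}\;(\bar w-w)+O\big((\bar w-w)^2\big).\tag{14}
$$

Near $w=0$, $V$ is asymptotic to a positive multiple of $w^{1/6}$, so $1/V$ is integrable there.

As a check, consider $\kappa\ll r^2\ll1/\Lambda$. To leading order, Eq. (8) becomes $-d(r^2)/ds\ge\sqrt\kappa/2$. An ingoing Vaidya metric obeying the quasi-static Hawking law of this model, $\dot M=-\kappa/(64M^2)$, gives exactly this rate.

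### C. The endpoint

We must still exclude that $\mathcal B$ meets the boundary of $\mathcal M$ while the black hole is large. Let $u_*=\lim_{v\to v_*}u_b(v)$. The rectangle $\mathcal P=[u_0,u_*)\times[v_0,v_*)$ lies in the past of $\mathcal B$, and hence in $\mathcal M$.

First we show that $u_*<u_1$. Fix $v'\in(v_0,v_*)$ and $u'\in(u_b(v'),u_*)$. For $u'\le u<u_*$ and $v\le v'$, we have $w_v(u,v)\le w_v(u',v)<0$. Thus $0<w(u,v')\le w(u,v_0)-d$, with $d>0$ independent of $u$. By (C), this is impossible if $u_*=u_1$.

The main estimate is

$$
\iint_{\mathcal P}e^{2\alpha}\,(H+|L|)\,du\,dv<\infty.\tag{15}
$$

We prove it separately on three parts of $\mathcal P$.

*The part $\mathcal P_1$ where $w_v\ge0$ and $w\le\bar w$.* On $[0,\bar\mu]$, the function $U(W(\mu))$ is convex, since $W$ is concave and $U$ is convex and decreasing there. It falls from $U(w_b)$ to zero, so $U(w_b)-U(W)\ge U(w_b)\,\mu/\bar\mu$. Moreover $dU(w_b)/dv=aF^+$ and $J\ge\bar J$. Equation (13) therefore yields

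$$
\frac d{dv}\ln U(w_b)\ge\tfrac12\bar J\bar\mu,\qquad\text{so}\qquad
\int_{v_0}^{v_*}\bar\mu\,dv\le\frac2{\bar J}\ln\frac{U(0)}{U(w_b(v_0))}<\infty.
$$

Concavity also gives $W\ge\bar w\mu/\bar\mu$. Since $H+|L|$ is decreasing and integrable on $(0,\bar w)$,

$$
\int_0^{\bar\mu}(H+|L|)\,d\mu\le\frac{\bar\mu}{\bar w}\int_0^{\bar w}(H+|L|)\,dw .
$$

Integrating over $v$ shows that the contribution of $\mathcal P_1$ is finite.

*The part $\mathcal P_2$ where $w>\bar w$.* Integrate $w_{uv}=e^{2\alpha}L$ from $C_{\rm out}$ to $\mathcal B$, and then over $v$:

$$
\int_{v_0}^{v_*}w_v(u_0,v)\,dv+\iint_{\mathcal P_2}e^{2\alpha}L=\iint_{\mathcal P_1}e^{2\alpha}|L| .
$$

Both terms on the left are positive, so both are finite. By (B), finiteness of the first implies $v_*<v_1$.

Let $w_m=(\bar w+w_0)/2$. By concavity, the $\mu$-interval on which $W$ rises from $\bar w$ to $w_m$ is no longer than the one on which it rises from $w_m$ to $w_0$. At all larger $\mu$ we have $W\ge w_0$, by Eq. (11). Hence

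$$
\iint_{\mathcal P_2}e^{2\alpha}\le\frac2{L(w_m)}\iint_{\mathcal P_2}e^{2\alpha}L<\infty .
$$

Since $H\le\bar H$ on $\mathcal P_2$, this contribution is finite too.

*The trapped part $\mathcal P_3$, where $w_v<0$.* On an outgoing ray from $C_{\rm in}$ to $\mathcal B$,

$$
\int e^{2\alpha}|L|\,dv\le-w_u\big|_{\mathcal B}=-\frac{dw_b}{du}.
$$

Therefore $\iint_{\mathcal P_3}e^{2\alpha}|L|\le w_b(v_0)$. In this region $w\le w_b(v_0)<\bar w$, so $|L|$ is bounded away from zero. Because $G$ is bounded, $H=G+|L|$ is at most a constant times $|L|$. This completes the proof of Eq. (15).

The data are smooth up to $u_*$ and $v_*$, so Eqs. (4) and (15) show that $w$ and $\alpha$ are bounded on $\mathcal P$. Then so are $r$ and $\rho$.

Let $w_*=\lim_{v\to v_*}w_b$. An outgoing ray that meets $\mathcal B$ has its smallest $w$ there. On the rays with $u<u_b(v_0)$, we have $w\ge w(u,v_0)\ge w_b(v_0)$. Thus $w\ge w_*$ on $\mathcal P$.

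If $w_*>0$, Lemma 1 places $(u_*,v_*)$ in $\mathcal M$. By continuity $w_v=0$ at that point, contrary to the definition of $v_*$. Hence $w_*=0$.

By Eq. (3), the two-dimensional curvature $R=8e^{-2\rho}\rho_{uv}$ equals $2/(r^2-\kappa)$ on $\mathcal B$, and so it diverges. This proves (iii).

### D. Visibility

An outgoing ray with $u\ge u_*$ starts with $w_v<0$ and never meets $\mathcal B$. So $r$ decreases along it.

Now let $u_0<u<u_*$, and let $v_e\le v_1$ be the end of this ray in $\mathcal M$. Choose $v'$ with $w_v(u,v')>0$. On the segment $[u_0,u]\times\{v'\}$ we have $e^{-2\alpha}w_v\ge q$ for some $q>0$. By Eqs. (6) and (10),

$$
e^{2\alpha}\le w_v/q\qquad\text{on }\Sigma=[u_0,u]\times[v',v_e).\tag{16}
$$

In particular, $w$ is bounded away from zero on $\Sigma$. The integral of $e^{2\alpha}|L|$ over the part of $\Sigma$ where $L<0$ is at most $(u-u_0)U(0)/q$.

Suppose that $w$ is bounded on the ray. Equation (4) gives

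$$
w(u,v)-w(u,v')=w(u_0,v)-w(u_0,v')+\int_{u_0}^u\!\int_{v'}^ve^{2\alpha}L .
$$

The negative part of the double integral is bounded. So $w(u_0,v)$ is bounded, which implies $v_e<v_1$, and $\iint_\Sigma e^{2\alpha}|L|$ is finite. It follows that $w$ is bounded on all of $\Sigma$. By Eq. (16), $\iint_\Sigma e^{2\alpha}$ is then finite, and Lemma 1 extends the ray beyond $v_e$. This is a contradiction.

Since $w$ increases along the ray, it tends to infinity. This proves (iv), and with it Theorem 1. ∎

## IV. GENERIC PERTURBATIONS AND THE RING OF BLACK HOLES

### A. The late-time profile

Take smooth data at $t=0$ that depend smoothly on $\epsilon$ and reduce to Nariai data at $\epsilon=0$. On any fixed interval $0\le t\le t_1<\pi/2$, the solution exists for small $\epsilon$ and depends smoothly on it. Write $w=\bar w+\epsilon\psi+O(\epsilon^2)$.

Since $\bar L=0$, the perturbation of $\alpha$ drops out of the equation for $\psi$. Equations (4) and (5) give the known linear equation [2,4]

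$$
\psi_{tt}-\psi_{xx}=\frac{c(c+1)}{\cos^2t}\,\psi,\qquad c(c+1)=2(1+\ell),\quad c>1.\tag{17}
$$

Set $\Phi=\psi\cos^ct$ and $\tau=\pi/2-t$. Then

$$
\Phi_{tt}+2c\tan t\;\Phi_t=\Phi_{xx}+c^2\Phi .
$$

The energy $E=\oint(\Phi_t^2+\Phi_x^2+\Phi^2)\,dx$ obeys $dE/dt\le(1+c^2)E$. The equation commutes with $\partial_x$, so all $x$-derivatives of $\Phi$ are bounded for $t<\pi/2$. Next, integrate

$$
(\Phi_t\cos^{-2c}t)_t=(\Phi_{xx}+c^2\Phi)\cos^{-2c}t .
$$

This shows that $\Phi_t$ and its $x$-derivatives are $O(\tau)$, and hence that $\Phi_{tt}=O(1)$. Therefore

$$
\Phi=f(x)+O(\tau^2),
$$

together with all $x$-derivatives. The smooth *profile* $f$ depends linearly and continuously on the data for $\psi$.

In the background, $\alpha_u=\alpha_v=\frac12\tan t$. With $D_\pm=\partial_t\pm\partial_x$, the terms of order $\epsilon$ in $w_v$ and $w_u$ are

$$
\tfrac12\cos^{-c}t\,\big[D_\pm\Phi+c\tan t\,\Phi\big],
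$$

and those in $F^\pm$ are

$$
\tfrac14\cos^{-c}t\,\big[D_\pm^2\Phi+2(c-1)\tan t\,D_\pm\Phi+c(c-1)\tan^2t\;\Phi+c\,\Phi\big].
$$

Since $c>1$, the first-order terms of the five quantities

$$
w-\bar w,\qquad w_v,\qquad w_u,\qquad F^+,\qquad F^-\tag{18}
$$

are thus positive functions of $t$ times, respectively,

$$
cf+j\tau f_x+O(\tau^2),\qquad j=0,\ 1,\ -1,\ 2,\ -2.\tag{19}
$$

**Theorem 2.** *Suppose that $f$ has $2n\ge2$ zeros, all simple. Then there are $t_1<\pi/2$ and $\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$.*

*The part $t\ge t_1$ of the maximal development contains exactly $2n$ black hole horizons and $2n$ cosmological horizons. They bound $n$ trapped regions and $n$ regions of unbounded expansion, which alternate around the $S^1$.*

*Each zero of $f$ gives one horizon of each kind, and Theorem 1 applies to this pair. In particular, every black hole horizon shrinks monotonically to $r=\sqrt{N/3}$. Its proper length is bounded by (1), where the $O(1)$ term is independent of $\epsilon$.*

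Before proving this, we treat the regions away from the zeros of $f$.

### B. Expanding and collapsing regions

**Lemma 2.** *Let $I$ be a closed segment of the slice $t=t_1$ on which $\rho\ge\rho_1$, $\rho_t\ge0$ and $w\le2\bar w$. Let $\Delta$ be its triangular future domain of dependence. Suppose that the five quantities (18) are all positive, or all negative, on $I$. Then:*

*(a) They keep their sign on $\Delta\cap\mathcal M$.*

*(b) On $\Delta\cap\mathcal M$, $t-t_1<C_0e^{-\rho_1}$, where $C_0$ depends only on $N$ and $\Lambda$.*

*(c) On a light ray that leaves $\mathcal M$ at a point of $\Delta$, $w\to\infty$ in the positive case and $w\to0$ in the negative case.*

*Proof.* (a) As long as $w-\bar w$ keeps its sign, Eq. (4) makes $|w_u|$ and $|w_v|$ grow along the transverse rays. This drives $w$ further from $\bar w$, so none of the three can be the first to vanish. Equation (7) then preserves the signs of $F^\pm$.

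(b) The second equation in (3) can be written as

$$
e^{-2\rho}\rho_{uv}=\frac1{4\kappa\sinh^2\chi}+\frac{e^{-2\alpha}w_uw_v}{k\sinh^4\chi}.\tag{20}
$$

Both terms are positive. In the negative case, the first is at least $\Lambda/4$. In the positive case,

$$
\partial_v\big(e^{-2\alpha}w_uw_v-U\big)=e^{-2\alpha}F^+w_u>0,
$$

so $e^{-2\alpha}w_uw_v\ge U(w)-U(2\bar w)$. As $w\to\infty$ we have $k\sim e^{-\chi-1/2}$, and hence $U/(k\sinh^4\chi)\to\Lambda/12$. The second term in Eq. (20) is therefore bounded away from zero for large $w$, and the first is for bounded $w$.

In both cases, then, $\rho_{tt}-\rho_{xx}\ge4b\,e^{2\rho}$ for some $b(N,\Lambda)>0$. The kernel in d'Alembert's formula is positive, so monotone iteration bounds $\rho$ from below by the homogeneous solution:

$$
\rho\ge\rho_1-\ln\cos\big[2\sqrt b\,e^{\rho_1}(t-t_1)\big].
$$

This gives (b), with $C_0=\pi/(4\sqrt b)$.

(c) Let $p$ be the point at which the ray leaves $\mathcal M$. By (a), $w$ is monotonic along causal curves. If its limit on the ray were finite and nonzero, then in the past of $p$ it would stay in a compact subset of $(0,\infty)$ that excludes $\bar w$. There $L$ has one sign and is bounded away from zero. Integrating $w_{uv}=e^{2\alpha}L$ would give $\iint e^{2\alpha}<\infty$, and Lemma 1 would place $p$ in $\mathcal M$. ∎

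### C. Proof of Theorem 2

We use the linear solution only between two slices, $\tau=\tau_0$ and $\tau=\tau_1=\eta\tau_0$. The parameters $\eta$, $\tau_0$ and $\epsilon$ are chosen small, in that order. Let $t_1=\pi/2-\tau_1$ and $\gamma=1-1/c$.

On the slice $\tau_1$, remove the points within $\gamma\tau_0/2$ of a zero of $f$. This leaves $2n$ arcs. The zeros are simple, so $|f|\ge m\tau_0$ on the arcs, with $m>0$ independent of $\tau_0$ and $\eta$. By Eq. (19), all five quantities (18) have the sign of $f$ there.

On this slice we also have $\rho_t>0$, $w\le2\bar w$ and $e^{-\rho}\le2\sqrt\Lambda\,\tau_1$. Lemma 2 thus applies to each arc. It bounds $t-t_1$ by $C\tau_1$, where $C=2\sqrt\Lambda\,C_0$.

Now place one zero of $f$ at $x=0$. After reflecting $x$ if necessary, $f_x(0)>0$. Consider the region $|x|\le3\tau_0$, $\tau_1\le\tau\le\tau_0$. There the expression (19) equals $f_x(0)(cx+j\tau)+O(\tau_0^2)$. For small $\epsilon$, each quantity in (18) therefore has the sign of $cx+j\tau$ wherever $|cx+j\tau|$ exceeds a fixed multiple of $\tau_0^2$.

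In particular, $w_u$ vanishes at a point with $\tau=\tau_0$ and $x=\tau_0/c+O(\tau_0^2)$. Take this point as the vertex. There $w>\bar w$ and $w_v>0$, so (A) holds. Up to errors of order $\tau_0^2$, the two rays from the vertex satisfy

$$
\begin{aligned}
C_{\rm out}:&\quad x=(1+1/c)\tau_0-\tau, & cx+2\tau&\ge\tau_0,\\
C_{\rm in}:&\quad x=\tau-\gamma\tau_0, & cx-2\tau&=-(c-1)(\tau_0-\tau)-\tau\le-\min(1,c-1)\,\tau_0 .
\end{aligned}
$$

Hence $F^+>0$ on $C_{\rm out}$ and $F^-<0$ on $C_{\rm in}$, as far as the slice $\tau_1$.

The ray $C_{\rm out}$ meets that slice in an arc with $f>0$, and $C_{\rm in}$ meets it in an arc with $f<0$. Each does so at least $\gamma\tau_0/4$ from the ends of its arc. If $2C\eta<\gamma/4$, Lemma 2(b) forces both rays to leave $\mathcal M$ inside the corresponding triangles. Parts (a) and (c) of the lemma then give (B) and (C). So Theorem 1 applies in the future of each of the $2n$ vertices.

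Consider a point of $\mathcal M$ with $t\ge t_1$ that is in the future of no vertex. Its past meets the slice $\tau_1$ between the rays from two neighboring vertices, and so within a single arc. By Lemma 2(a), it lies on no horizon. It is trapped if $f<0$ on that arc and expanding if $f>0$. This gives the stated number and arrangement of horizons and regions.

Finally, $\mathcal B$ begins on $C_{\rm in}$ at a point with $\tau\ge\tau_1$ and $cx+\tau=O(\tau_0^2)$. By Eq. (19) with $j=0$, we have $\bar w-w\ge m'\epsilon$ there, with $m'>0$ independent of $\epsilon$. By Eq. (8), the proper length of $\mathcal B$ is at most $\int_0^{\bar w-m'\epsilon}dw/V$. Equation (14) turns this into the bound (1). ∎

### D. Single modes and genericity

The perturbations of Ref. [5] have $\psi\propto\sigma_n(t)\cos nx$, with $\sigma_n(0)=\sin\vartheta$ and $\dot\sigma_n(0)=\cos\vartheta$. Their profile is a multiple of $\cos nx$. Theorem 2 gives $n$ black holes unless this multiple vanishes.

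The mode equation from (17) has exponents $-c$ and $c+1$ at $\tau=0$. So the profile vanishes only for the decaying solution,

$$
\sigma_n\propto\cos^{c+1}t\;\,{}_2F_1\!\Big(\frac{c+1+n}2,\frac{c+1-n}2;\,c+\frac32;\,\cos^2t\Big).
$$

The hypergeometric connection formula at $t=0$ shows that this solution has the phase

$$
\cot\vartheta_n=-2\,\frac{\Gamma\big(\frac{c+2+n}2\big)\,\Gamma\big(\frac{c+2-n}2\big)}{\Gamma\big(\frac{c+1+n}2\big)\,\Gamma\big(\frac{c+1-n}2\big)} .
$$

Theorem 2 therefore covers every $n\ge1$ and every $\vartheta\ne\vartheta_n$ modulo $\pi$. It makes no statement at $\vartheta_n$, where the profile changes sign and the black holes trade places with the expanding regions. For $n=1$ and $N\Lambda\to0$ we find $\tan\vartheta_1=-\pi/4$. This phase lies between $2\pi/3$ and $5\pi/6$, consistent with the exchange of horizons seen in Ref. [5] at $\vartheta=5\pi/6$.

For a general perturbation, having only simple zeros is an open condition on $f$. It is also dense. By changing the data in the $n=1$ modes we can add $a_1\cos x+a_2\sin x$ to $f$, and by Sard's theorem the sum has only simple zeros for almost all $(a_1,a_2)$.

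If the perturbation has no homogeneous mode, then $f$ has zero mean and must have zeros. If a homogeneous mode dominates and $f$ has none, Lemma 2 shows that the whole space either expands or collapses. In every other generic case, a small perturbation produces a ring of black holes, each of which evaporates down to the radius at which the semiclassical equations fail.
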